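\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}

\title{From Weak to Strong Testing with Optimal Margin and Signal Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the spiked Wigner model with a finitely supported prior, Nagda and Wein (2026) showed that a test beating the ROC curve of linear spectral statistics by a constant margin yields, in slightly super-polynomial time, strong detection at a signal-to-noise ratio (SNR) that is larger by a constant. We find the optimal order of both the margin and the loss. A margin of $C/n$ suffices, and a margin of $c/n$ does not. For a constant margin, every SNR loss $\delta\gg n^{-1/2}$ suffices, and a loss of $O(n^{-1/2})$ does not. In particular, the lossless version of their theorem is false.

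The overhead of our reduction is polynomial for fixed $\delta$ and is $e^{o(n)}$ throughout the range $\delta\gg n^{-1/2}$. It applies to every bounded prior and every prior with a log-Sobolev inequality. The proof rests on high moments of the low-degree likelihood ratio up to degree linear in $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

A test between a planted distribution $\PP$ and a null distribution $\QQ$ is a possibly randomized function $A$ with values in $\{0,1\}$. It achieves \emph{strong detection} if $\QQ(A=1)\to0$ and $\PP(A=1)\to1$. When strong detection is computationally hard, one wants to know the best tradeoff between the two errors that efficient tests can reach. We study how precisely the first question determines the second.

\subsection{Spiked Wigner and the main result}

\begin{definition}[Spiked Wigner model]
Let $W$ be a symmetric $n\times n$ matrix with independent entries $W_{ij}\sim\mathcal N(0,1/n)$ for $i<j$ and $W_{ii}\sim\mathcal N(0,2/n)$. Independently, let $x\sim\pi^{\otimes n}$, where the prior $\pi$ has mean $0$ and variance $1$, and put $v=x/\|x\|$. We write $\QQ$ for the law of $W$ and $\PP_\lambda$ for the law of $\lambda vv^\top+W$.\footnote{If $x=0$ we take $v=\one/\sqrt n$, whereas \cite{NW} takes $v=0$. The two laws are $e^{-\Omega(n)}$ apart in total variation, which affects none of our theorems.}
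\end{definition}

For $\lambda<1$, strong detection is conjectured to take exponential time \cite{KWB}. A linear spectral statistic (LSS) asymptotically attains size $\alpha$ and power
\[
\phi_\lambda(\alpha)=1-\Phi\big(\Phi^{-1}(1-\alpha)-\sigma_\lambda\big),\qquad \sigma_\lambda^2=\tfrac12\log\tfrac1{1-\lambda^2},
\]
where $\Phi$ is the normal CDF \cite{CL}. We say that $A$ \emph{beats this ROC curve with margin $\eps$} if
\begin{equation}\label{eq:beat}
\QQ(A=1)\le\alpha\qquad\text{and}\qquad\PP_\lambda(A=1)\ge\phi_\lambda(\alpha)+\eps .
\end{equation}
Nagda and Wein \cite{NW} proved that a time-$T$ test satisfying \eqref{eq:beat} gives strong detection at SNR $\lambda+\delta<1$ in time $n^{O(d)}T$, for any $d\to\infty$. They require $\eps$ and $\delta$ to be constants and $\pi$ to have finite support. We allow $\eps$ and $\delta$ to vanish, and we work with the following priors. Write $\Ent(h)=\EE[h\log h]-\EE[h]\log\EE[h]$.

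\begin{definition}[Admissible prior]\label{def:adm}
A prior $\pi$ is \emph{admissible} if there is $R>0$ such that every bounded $C^1$ function $F:\RR\to\RR$ satisfies
\[
\Ent_\pi(e^F)\le R\,\EE_\pi\big[e^F(\nabla_RF)^2\big],\qquad \nabla_RF(s):=\sup_{0<|t|\le R}\frac{(F(s)-F(s+t))_+}{|t|}.
\]
\end{definition}

All bounded priors are admissible, and so are all priors with a log-Sobolev inequality (Section~\ref{sec:adm}).

\begin{theorem}[Main result]\label{thm:main}
Fix an admissible prior $\pi$ and $\zeta\in(0,1)$. There is a constant $C$ such that the following holds for $n\ge C$. Let $0<\lambda<\lambda+\delta\le1-\zeta$ and $0\le\alpha\le1-\zeta$, and let $\eps,\eta\in(0,1/2]$ satisfy
\[
\eps\ge\frac Cn\qquad\text{and}\qquad\delta\ge C\sqrt{\frac{\log(1/(\eps\eta))}{n}}.
\]
If a test $A$ with runtime $T$ satisfies \eqref{eq:beat}, then there is a test $A'$ with runtime $(\eps\eta)^{-C/\delta^2}(T+n^2)$ such that
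\[
\QQ(A'=1)\le\eta\qquad\text{and}\qquad\PP_{\lambda+\delta}(A'=1)\ge1-\eta .
\]
The test $A'$ calls $A$ non-adaptively on noisy copies of its input, and needs to know only $\lambda,\delta,\eps,\eta$ and constants depending on $\pi,\zeta$.
\end{theorem}

All of $\lambda,\delta,\alpha,\eps,\eta$ may depend on $n$. Two regimes are of particular interest.
\begin{itemize}
\item {\bf Polynomial time.} For fixed $\delta$ and $\eta=1/n$, the overhead is polynomial. So if strong detection is impossible in polynomial time at every fixed SNR below $1$, then no polynomial-time test beats $\phi_\lambda$ with margin $C/n$ for all large $n$. If $\eps$ is also fixed, an arbitrarily slowly growing number of calls to $A$ gives strong detection.
\item {\bf The critical window.} For fixed $\eps$ and $\delta\sqrt n\to\infty$, let $\eta\to0$ slowly. The overhead is then $e^{o(n)}$, and it is polynomial if $\delta\sqrt{\log n}\to\infty$. Thus, with no conjecture, any transition below $1-\zeta$ from the curve $\phi_\lambda$ to strong detection has width $O(n^{-1/2})$ for subexponential-time tests.
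\end{itemize}

Neither scale can be improved, even with unlimited runtime. To state this, let $\psi(r)$ be the KL divergence of the law of $\sqrt r\,x_1+G$ from that of $G\sim\mathcal N(0,1)$, and define $\lambda_*$ by
\begin{equation}\label{eq:star}
\lambda_*^{-2}=\sup_{r>0}4\psi(r)/r^2 .
\end{equation}
This is the statistical detection threshold of \cite{EKJ}.

\begin{theorem}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\pi$ have finite support and $\lambda_*<1$. There are constants $\alpha,\eps\in(0,1)$ and tests satisfying \eqref{eq:beat} at $\lambda=\lambda_*$ for all large $n$. Yet for every fixed $b\ge0$, no test strongly distinguishes $\PP_{\lambda_*+b/\sqrt n}$ from $\QQ$.
\item[(b)] Let $\pi$ be symmetric and admissible with fourth moment $m_4>3+\sqrt6$. For every small enough $\lambda>0$ there are $c>0$, sizes $\alpha_n\le1-c$, and tests satisfying \eqref{eq:beat} with $\eps=c/n$ for all large $n$. Yet no test strongly distinguishes $\PP_{2\lambda}$ from $\QQ$.
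\end{enumerate}
\end{theorem}

Both parts apply to the prior with mass $1/50$ on each of $\pm5$ and the rest on $0$. Indeed, $m_4=25$ and the entropy is $\mathsf H<1/5$. Using $\psi(r)\ge r/2-\mathsf H$ at $r=4\mathsf H$ gives $\lambda_*^2\le4\mathsf H<1$.

\subsection{A quantitative computational Neyman--Pearson lemma}

The power of a test is $\EE_\QQ[L_\lambda A]$, where $L_\lambda=d\PP_\lambda/d\QQ$. The \emph{low-degree likelihood ratio} (LDLR) $L_{\lambda,\le D}$ is the projection of $L_\lambda$ in $L^2(\QQ)$ onto polynomials of degree at most $D$. Unless strong detection is easy, the LDLR can stand in for $L_\lambda$ in this formula, and the error can be exponentially small.

\begin{theorem}\label{thm:np}
Theorem~\ref{thm:main} remains true, without the condition $\eps\ge C/n$, if \eqref{eq:beat} is replaced by
\begin{equation}\label{eq:disc}
\big|\PP_\lambda(A=1)-\EE_\QQ[L_{\lambda,\le D}\,A]\big|\ge\eps
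\end{equation}
for some integer $D$ with $C\log(1/\eps)\le D\le n/C$.
\end{theorem}

\subsection{Proof overview}

\paragraph{Step 1: from ROC to discrepancy.} We show that the LDLR behaves like a log-normal variable up to errors of order $1/n$. Hence \eqref{eq:beat} with $\eps\ge C/n$ forces a discrepancy as in \eqref{eq:disc}.

\paragraph{Step 2: from discrepancy to one-sided test.} Let $f$ be the acceptance probability of $A$. We add noise of strength about $\delta$ to $f$ and remove its Hermite components up to degree about $d$. The result has null norm $e^{-\Omega(\delta d)}$ and planted mean of size $\Omega(\eps)$. The key estimate is that its planted second moment is $O(1)$ when $C/\delta^2\le d\le n/C$. This range is nonempty once $\delta\gtrsim n^{-1/2}$. We carry out the removal by extrapolating in the noise rate, at cost $e^{O(d)}$.

\paragraph{Step 3: from one-sided to two-sided test.} We run the one-sided test on many noisy copies of the input. The analysis shows that an event of planted probability $\beta$ has probability at least $\beta^{O(1)}$ for most individual spikes. This reduces the problem to a single Gaussian measure.

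\subsection{Relation to prior work}

\paragraph{Comparison to Nagda--Wein \cite{NW}.} Theirs is the closest result we know of. The three-step plan, the use of Paley--Zygmund, and amplification by reverse hypercontractivity all come from that paper. The idea of applying noise to the high-degree part of a test is due to Nagda and Raghavendra \cite{NR}. In \cite{NW} the planted second moment is bounded by $d^{O(\sqrt d)}$ for $d=o(\log n/\log\log n)$, and the low-degree part is learned one coefficient at a time. The critical window calls for a constant bound at linear degree. They compare different spikes through permutation symmetry, which is where finite support enters. We use the entropy method instead.

\paragraph{Comparison to Moitra--Wein \cite{MW}.} That paper raised the question of the computational ROC curve and answered it, up to $o(1)$, under a strengthened low-degree conjecture. Its argument uses the limit of $\|L_{\lambda,\le D}\|_2$ together with the known performance of LSS. We analyze the law of the LDLR directly, adapting the stochastic calculus approach of Comets and Neveu \cite{CN} to the Sherrington--Kirkpatrick model.

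\paragraph{Other work.} Our moment bound extends the second-moment calculation of \cite{KWB} to many replicas. Theorem~\ref{thm:sharp}(a) uses the replica-symmetric formula with error $O(\sqrt n)$. Its lower bound is the interpolation bound of \cite{KXZ}. For the upper bound we modify the proof of \cite{EK}, which loses a logarithm. The papers \cite{HKK,ChL} derive unconditional consequences of low-degree bounds for restricted classes of tests.

\subsection{Discussion and future directions}

The margin and the loss in Theorem~\ref{thm:main} are optimal, but we do not know whether its runtime is. In particular, it remains open whether polynomial overhead is possible when $\delta$ is an inverse polynomial. We also do not treat priors outside Definition~\ref{def:adm}, or the limits $\lambda\to1$ and $\alpha\to1$.

\subsection{Organization}

Section~\ref{sec:back} collects background. Section~\ref{sec:gen} gives the reduction for additive Gaussian models. Section~\ref{sec:wig} deduces Theorems~\ref{thm:main} and~\ref{thm:np}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. The estimates specific to the spiked Wigner model are proved in the appendices.

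\section{Notation and Background}\label{sec:back}

\subsection{Conventions}

Constants $C,c>0$ may change between lines and depend only on fixed parameters such as $\pi$ and $\zeta$. We always take $n$ large in terms of those parameters. As in \cite{NW}, algorithms use exact real arithmetic and can sample Gaussians.

\subsection{Gaussian space}

Let $\QQ=\mathcal N(0,I_N)$. For functions on $\RR^N$, $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ refer to $\QQ$, and $\|\cdot\|_\PP$ is the norm of $L^2(\PP)$. We write $f_k$ for the degree-$k$ Hermite component of $f$, and $f_{\le m},f_{>m}$ for the corresponding sums. The noise operator is
\[
T_\rho f(y)=\EE_{Z\sim\QQ}f\big(\rho y+\sqrt{1-\rho^2}Z\big)=\sum_k\rho^kf_k(y).
\]
We use hypercontractivity and its reverse form \cite[Chapters 9--11]{OD}:
\begin{align}
\|w\|_r^2&\le\sum_j(r-1)^j\|w_j\|_2^2&&\text{for }r\ge2,\label{eq:hyp}\\
\langle f',T_\rho f\rangle&\ge(\EE_\QQ f'\cdot\EE_\QQ f)^{1/(1-\rho)}&&\text{for }f,f':\RR^N\to[0,1].\label{eq:rev}
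\end{align}

\subsection{Additive Gaussian models and the LDLR}

In an \emph{additive Gaussian model}, $\PP_\lambda$ is the law of $\lambda X+Z$, where $Z\sim\QQ$ is independent of the signal $X$. We assume $\|X\|^2\le n$ and $\lambda\le1$, so that $\|L_\lambda\|_2^2\le e^n$. Note that $\EE_{\PP_\lambda}T_\rho f=\EE_{\PP_{\rho\lambda}}f$. Define $h_k$ by
\[
\exp\big(z\langle X,y\rangle-z^2\|X\|^2/2\big)=\sum_kz^kh_k(X;y).
\]
The Hermite components of $L_\lambda$ are then $L_{\lambda,k}=\lambda^k\EE_Xh_k(X;\cdot)$.

Multiplying the observed matrix by $\sqrt{n/2}$ puts the spiked Wigner model in this form. The space is that of symmetric matrices with the Frobenius inner product, and $X=\sqrt{n/2}\,vv^\top$. For independent copies $v^1,\dots,v^q$ of $v$, let
\[
g=(g_{ab})_{a<b},\qquad g_{ab}=\sqrt n\,\langle v^a,v^b\rangle,
\]
so that $\langle X^a,X^b\rangle=g_{ab}^2/2$. The product of $q$ generating functions has mean $\exp(\sum_{a<b}z_az_bg_{ab}^2/2)$ under $\QQ$. Comparing coefficients gives Wick's formula
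\begin{equation}\label{eq:wick}
\EE_{Y\sim\QQ}\prod_{a=1}^q\lambda^{k_a}h_{k_a}(X^a;Y)=\sum_m\prod_{a<b}\frac{(\lambda^2g_{ab}^2/2)^{m_{ab}}}{m_{ab}!},
\end{equation}
where $m$ ranges over loopless multigraphs on $[q]$ with degrees $k_1,\dots,k_q$. The summands are nonnegative, and their total over \emph{all} multigraphs with $r$ edges is $(\lambda^2|g|^2/2)^r/r!$.

\subsection{Admissible priors}\label{sec:adm}

Since $|F'|\le\nabla_RF$, a log-Sobolev inequality implies admissibility. For independent $s,s'\sim\pi$, Jensen's inequality gives
\[
\Ent_\pi(e^F)\le\operatorname{Cov}(F,e^F)\le\EE\big[e^{F(s)}(F(s)-F(s'))_+^2\big].
\]
So a prior whose support has diameter $\ell$ is admissible with $R=\max(\ell,\ell^2)$. Finally, Herbst's argument \cite[Chapter 5]{BLM} applied to bounded $1$-Lipschitz $F$ shows that admissible priors are subgaussian.

\section{General Reduction Proofs}\label{sec:gen}

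Fix $K\ge2$. In this section constants depend only on $K$, and $D_*:=\lfloor n/(16K^2)\rfloor$. We consider two properties of an additive Gaussian model at SNR $\lambda$.
\begin{itemize}
\item[(M)] {\bf Moment bound:} $\|L_{\lambda,k}\|_q\le e^{Kq-k/K}$ for all $k\ge0$ and real $q\ge2$ with $qk\le n/K$.
\item[(T)] {\bf Typical signals:} if $f:\RR^N\to[0,1]$ has $\EE_{\PP_\lambda}f\ge\beta$ with $\beta\in[e^{-n/K},1/2]$, then $\EE_Zf(\lambda X+Z)\ge\beta^K$ with probability at least $2/3$ over $X$.
\end{itemize}

\subsection{Planted second moment of a truncation}

\begin{lemma}\label{lem:second}
Assume (M) at $\lambda$. Let $f:\RR^N\to[0,1]$ and $\rho=e^{-u}$ with $0<u\le1$. If $4K/u^2\le m\le D_*$, then $\|T_\rho f_{\le m}\|_{\PP_\lambda}\le C$.
\end{lemma}

\begin{proof}
For $q\ge2$, the exponent $r=2q/(q-1)$ has $r-1\le e^{4/q}$. If $qk\le n/K$, then H\"older's inequality, (M) and \eqref{eq:hyp} give, for any $w$,
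\begin{equation}\label{eq:holder}
\EE_\QQ\big[|L_{\lambda,k}|\,w^2\big]\le e^{Kq-k/K}\sum_je^{4j/q}\|w_j\|_2^2 .
\end{equation}
Let $p=T_\rho f_{\le m}$. Then $\EE_{\PP_\lambda}p^2=\sum_{k\le2m}\langle L_{\lambda,k},p^2\rangle$, and we choose $q$ according to $k$.

If $k\le un/(4K)$, take $q=4/u$ and $w=T_\rho f_{>m}$. The sum in \eqref{eq:holder} is at most $e^{-um}\le e^{-Kq}$. Since $p+w=T_\rho f\in[0,1]$, we have $p^2\le2+2w^2$. Hence
\[
\langle L_{\lambda,k},p^2\rangle\le2\|L_{\lambda,k}\|_2+2e^{-k/K}\le4e^{2K-k/K}.
\]

If $un/(4K)<k\le2m$, take $q=n/(Kk)\in[2,4/u]$ and $w=p$. The sum in \eqref{eq:holder} is at most $e^{4m/q}\le e^{k/(4K)}$. Also $Kq\le4K/u\le um\le un/(16K^2)\le k/(4K)$. Hence $\langle L_{\lambda,k},p^2\rangle\le e^{-k/(2K)}$. Summing over $k$ completes the proof.
\end{proof}

\begin{remark}
Taking $q=\min\{2\sqrt m,n/(Kk)\}$ in \eqref{eq:holder} gives $\|p\|_{\PP_\lambda}\le e^{C\sqrt m}\|p\|_2$ for every polynomial of degree $m\le D_*$. For spiked Wigner with $\lambda<1$, this sharpens the ratio-of-norms bound of \cite{NW} and extends it to linear degree.
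\end{remark}

\subsection{From discrepancy to one-sided test}

We first show that Lagrange extrapolation in the noise rate is the same as truncation at a random degree.

\begin{lemma}\label{lem:extra}
Let $d\ge1$, $\kappa\in(0,1)$, and $a_j=\kappa j/d$ for $0\le j\le d$. Put $w_j=\prod_{i\ne j}\frac{1-a_i}{a_j-a_i}$. Let $\Gamma=d+\sum_{j=1}^d\gamma_j$, where the $\gamma_j$ are independent and $\Pr(\gamma_j=i)=(1-a_j)a_j^i$ for $i\ge0$. Then $\sum_j|w_j|\le(2e/\kappa)^d$, and for $f\in L^2(\QQ)$,
\[
\sum_{j=0}^dw_jT_{\rho a_j}f=\EE_\Gamma\,T_\rho f_{\le\Gamma}.
\]
\end{lemma}

\begin{proof}
We have $|w_j|\le(d/\kappa)^d/(j!(d-j)!)$, and these bounds sum to $(2d/\kappa)^d/d!\le(2e/\kappa)^d$. For $|z|<1$, the function
\[
a\mapsto\frac1{1-az}\Big(1-\prod_{j=0}^d\frac{(a-a_j)z}{1-a_jz}\Big)
\]
is a polynomial of degree at most $d$ that equals $1/(1-a_jz)$ at $a_j$. Lagrange's formula at $a=1$ therefore gives
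\[
\sum_j\frac{w_j}{1-a_jz}=\frac{1-\EE z^{\Gamma+1}}{1-z}=\sum_k\Pr(\Gamma\ge k)z^k .
\]
So $\sum_jw_ja_j^k=\Pr(\Gamma\ge k)$ for all $k$, which is the claim in the Hermite basis.
\end{proof}

\begin{lemma}[Discrepancy to one-sided test]\label{lem:one}
There is a constant $C_0$ with the following property. Let $0<u\le1$ and assume (M) at $\lambda''=\lambda e^u$. Let $\eps\in(0,1/2]$, and let $d,D$ be integers in $[C_0\log(1/\eps),n/C_0]$ with $d\ge C_0/u^2$. If $A$ satisfies \eqref{eq:disc}, then some test $A''$ making at most $e^{C_0d}$ calls to $A$ has
\[
\QQ(A''=1)\le32e^{-2ud}/\eps^2\qquad\text{and}\qquad\PP_{\lambda''}(A''=1)\ge\eps^2/C_0 .
\]
\end{lemma}

\begin{proof}
Let $f(y)=\Pr(A(y)=1)$, $\rho=e^{-u}$ and $B=2e^{4K^2}$. Apply Lemma~\ref{lem:extra} with $\kappa=1/(4B)$ and set
\[
\mu=T_\rho f-\sum_jw_jT_{\rho a_j}f=T_\rho f-\EE_\Gamma T_\rho f_{\le\Gamma}=\EE_\Gamma T_\rho f_{>\Gamma}.
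\]
Since $\Gamma\ge d$, we have $\|\mu\|_2\le\rho^d$.

\emph{Step 1: the planted second moment.} For $m>D_*$, Cauchy--Schwarz and \eqref{eq:hyp} give
\[
\|T_\rho f_{\le m}\|_{\PP_{\lambda''}}^2\le\|L_{\lambda''}\|_2\|T_\rho f_{\le m}\|_4^2\le e^{n/2}3^m\le B^{2m}.
\]
Each $\gamma_j$ has $\EE(2B)^{\gamma_j}\le2$. So for $C_0$ large,
\begin{equation}\label{eq:tail}
\EE[B^\Gamma;\Gamma>D_*]\le2^{-D_*}(4B)^d\le2^{-d}.
\end{equation}
Lemma~\ref{lem:second} covers $d\le\Gamma\le D_*$, and the triangle inequality yields $\|\mu\|_{\PP_{\lambda''}}\le C$.

\emph{Step 2: the planted mean.} We have $\EE_{\PP_{\lambda''}}T_\rho f=\PP_\lambda(A=1)$ and $\EE_{\PP_{\lambda''}}T_\rho f_{\le m}=\langle L_{\lambda,\le m},f\rangle$. Property (M) also holds at $\lambda\le\lambda''$. For $d\le m\le D_*$, it shows that $\langle L_{\lambda,\le m},f\rangle$ is within $Ce^{-\min(d,D)/K}$ of $\langle L_{\lambda,\le D},f\rangle$, which is itself $O(1)$. By \eqref{eq:tail}, the values $\Gamma>D_*$ contribute an error $O(2^{-d})$. For $C_0$ large these errors total at most $\eps/2$, so $|\EE_{\PP_{\lambda''}}\mu|\ge\eps/2$.

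\emph{Step 3: sampling and thresholding.} Calling $A$ once at each of the $d+2$ noise rates gives an unbiased estimate of $\mu(y)$, bounded by $1+(2e/\kappa)^d$. Average $e^{O(d)}$ independent estimates to get $\hat\mu$ with variance at most $\rho^{2d}$ given $y$. Let $A''=\one\{|\hat\mu|\ge\eps/4\}$. Since $\EE_\QQ\hat\mu^2\le2\rho^{2d}$, Markov's inequality gives the first claim. Under $\PP_{\lambda''}$ we have $\EE|\hat\mu|\ge\eps/2$ and $\EE\hat\mu^2\le C$, so Paley--Zygmund gives the second.
\end{proof}

\subsection{From one-sided to two-sided test}

\begin{lemma}\label{lem:two}
Let $0<u\le1$ and assume (T) at $\lambda''$ and at $\lambda'=\lambda''e^u$. Suppose $\PP_{\lambda''}(A''=1)\ge\beta$ with $\beta\in[e^{-n/K},1/2]$. Then some test $A'$ making $m=\lceil\beta^{-5K/u}\rceil$ calls to $A''$ has $\QQ(A'=1)\le m\,\QQ(A''=1)$ and $\PP_{\lambda'}(A'=1)\ge1-2\beta$.
\end{lemma}

\begin{proof}
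Let $\rho=e^{-u}$. On input $Y$, run $A''$ on $\rho Y+\sqrt{1-\rho^2}Z_i$ for $m$ independent Gaussian vectors $Z_i$, and accept if any run accepts. The claim under $\QQ$ is a union bound.

Let $f$ be the acceptance probability of $A''$, and put $\gamma=\beta^{4K/u}$ and $E=\{T_\rho f<\gamma\}$. Suppose that $\PP_{\lambda'}(E)\ge\beta$. Applying (T) twice, we find a single $X$ with $\EE_Zf(\lambda''X+Z)\ge\beta^K$ and $\Pr_Z(\lambda'X+Z\in E)\ge\beta^K$. Apply \eqref{eq:rev} to $f(\lambda''X+\cdot)$ and $\one_E(\lambda'X+\cdot)$. Since $1-\rho\ge u/2$,
\[
\gamma>\EE_Z\big[(\one_ET_\rho f)(\lambda'X+Z)\big]\ge\beta^{2K/(1-\rho)}\ge\gamma,
\]
a contradiction. Thus $\PP_{\lambda'}(E)<\beta$. For $Y\notin E$, all runs reject with probability at most $e^{-m\gamma}\le e^{-1/\beta}\le\beta$.
\end{proof}

\section{Spiked Wigner Application}\label{sec:wig}

\subsection{Ingredients}

The following three lemmas are proved in Appendices~\ref{app:mom}, \ref{app:typ} and~\ref{app:roc}. In each, $\pi$ is admissible and the constants are uniform over $\lambda\le1-\zeta$. Properties (M) and (T) weaken as $K$ grows, so one $K$ serves for both.

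\begin{lemma}[Moment bound]\label{lem:M}
The spiked Wigner model satisfies (M) for some $K=K(\pi,\zeta)$.
\end{lemma}

\begin{lemma}[Typical signals]\label{lem:T}
The spiked Wigner model satisfies (T) for some $K=K(\pi,\zeta)$.
\end{lemma}

Let $\Lambda=\exp(\sigma_\lambda G-\sigma_\lambda^2/2)$ with $G\sim\mathcal N(0,1)$. This is the likelihood ratio of $\mathcal N(\sigma_\lambda,1)$ against $\mathcal N(0,1)$, so the classical Neyman--Pearson lemma gives
\begin{equation}\label{eq:dual}
\phi_\lambda(\alpha)\le\tau\alpha+\EE(\Lambda-\tau)_+\quad\text{for }\tau>0,\qquad\text{with equality if }\Pr(\Lambda\ge\tau)=\alpha .
\end{equation}

\begin{lemma}[Log-normal approximation]\label{lem:roc}
Let $D=\lfloor c_0n\rfloor$ for any small enough constant $c_0>0$. For all $\tau>0$,
\[
\mathrm{gap}(\tau):=\EE_\QQ(L_{\lambda,\le D}-\tau)_+-\EE(\Lambda-\tau)_+\qquad\text{satisfies}\qquad|\mathrm{gap}(\tau)|\le\frac Cn\min\{\tau^{-1},\tau^{-3}\}.
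\]
\end{lemma}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Put $u=\delta/2$. Since $\lambda\le1-\delta$ and $(1-\delta)e^\delta\le1$, we have $\lambda e^{2u}\le\lambda+\delta$. By adding noise to the input we may lower its SNR to $\lambda e^{2u}$. Set
\[
\beta=\eps^2\eta/(2C_0),\qquad d=\big\lceil C_1\log(1/(\eps\eta))/u^2\big\rceil,
\]
where $C_1$ is large in terms of $C_0$ and $K$. If $C$ is large in terms of $C_1$, the assumption on $\delta$ gives $d\le n/C_0$ and $\beta\ge e^{-n/K}$. Apply Lemma~\ref{lem:one} and then Lemma~\ref{lem:two}. The type II error is at most $2\beta\le\eta$. The type I error is at most $64\beta^{-5K/u}e^{-2ud}/\eps^2$, which is at most $\eta$ by the choice of $C_1$. There are at most $2\beta^{-5K/u}e^{C_0d}\le(\eps\eta)^{-C/\delta^2}$ calls to $A$, each with $O(n^2)$ additional work.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
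As $\PP_\lambda\ll\QQ$, condition \eqref{eq:beat} forces $\alpha>0$. Choose $\tau$ with $\Pr(\Lambda\ge\tau)=\alpha$. Then $\tau\ge c$, because $\alpha\le1-\zeta$. With $D$ as in Lemma~\ref{lem:roc},
\[
\EE_\QQ[L_{\lambda,\le D}A]\le\tau\alpha+\EE_\QQ(L_{\lambda,\le D}-\tau)_+=\phi_\lambda(\alpha)+\mathrm{gap}(\tau)\le\phi_\lambda(\alpha)+\eps/2,
\]
provided $\eps\ge C/n$ with $C$ large. So \eqref{eq:disc} holds with $\eps/2$, and Theorem~\ref{thm:np} applies when $c_0$ is small.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The signal loss}

Write $\KL(\lambda)=\EE_{\PP_\lambda}\log L_\lambda$. The next lemma is proved in Appendix~\ref{app:kl}.

\begin{lemma}\label{lem:kl}
Let $\pi$ have finite support. Uniformly for $\lambda$ in a compact subset of $(0,1)$,
\[
\KL(\lambda)=n\sup_{r\ge0}\Big(\psi(r)-\frac{r^2}{4\lambda^2}\Big)+O(\sqrt n)\qquad\text{and}\qquad\Var_{\PP_\lambda}(\log L_\lambda)=O(n).
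\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
We have $\psi(r)\le r/2$, and $\psi(r)=r^2/4+O(r^3)$ as $r\to0$ \cite{GWSV}. Since $\lambda_*<1$, the supremum in \eqref{eq:star} is attained at some $r>0$. Lemma~\ref{lem:kl} then gives, with constants independent of the fixed number $b$,
\begin{equation}\label{eq:klstar}
\KL(\lambda_*)\le C\sqrt n,\qquad\KL(\lambda_*+b/\sqrt n)\ge(cb-C)\sqrt n .
\end{equation}
Also, for $f$ with values in $[0,1]$, Cauchy--Schwarz given $X$ shows that
\begin{equation}\label{eq:contig}
\EE_{\PP_{\lambda_1}}f\le e^{n(\lambda_1-\lambda_2)^2/4}\,(\EE_{\PP_{\lambda_2}}f)^{1/2}.
\end{equation}

\emph{A test that beats the curve.} Let $\lambda_1=\lambda_*+b_1/\sqrt n$ for a large constant $b_1$, and let $E=\{\log L_{\lambda_1}\ge\sqrt n\}$. By Chebyshev's inequality, $\PP_{\lambda_1}(E)\ge1/2$. By \eqref{eq:contig}, $\PP_{\lambda_*}(E)\ge e^{-b_1^2/2}/4=:2\eps$. By Markov's inequality, $\QQ(E)\le e^{-\sqrt n}$. So $\one_E$ satisfies \eqref{eq:beat} for any fixed $\alpha>0$ with $\phi_{\lambda_*}(\alpha)\le\eps$.

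\emph{No strong detection.} Suppose $A$ strongly distinguishes $\PP_{\lambda_*+b/\sqrt n}$ from $\QQ$. Fix a large $b_2$, and put $u=b_2/\sqrt n$, $\lambda=\lambda_*e^{-u}$ and $d=D=\lfloor n/C_0\rfloor$. Applying \eqref{eq:contig} to the rejection probability gives $\PP_\lambda(A=1)\to1$. By (M), $|\EE_\QQ[L_{\lambda,\le D}A]|\le C\,\QQ(A=1)^{1/2}\to0$. So Lemma~\ref{lem:one} applies with $\eps=1/2$. By data processing,
\[
\KL(\lambda_*)\ge\PP_{\lambda_*}(A''=1)\log\frac1{\QQ(A''=1)}-\log2\ge cb_2\sqrt n,
\]
with $c$ independent of $b_2$. This contradicts \eqref{eq:klstar} when $b_2$ is large.
\end{proof}

\subsection{The margin}

The next lemma is proved in Appendix~\ref{app:roc}.

\begin{lemma}\label{lem:third}
Let $\pi$ be as in Theorem~\ref{thm:sharp}(b) and $D$ as in Lemma~\ref{lem:roc}. For each small enough $\lambda>0$ there is $c>0$ with $\EE_\QQ[L_{\lambda,\le D}^3]\ge\EE\Lambda^3+c/n$.
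\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
By \eqref{eq:wick}, $\|L_{2\lambda,k}\|_2^2\le(2\lambda^2n)^k/k!$. Using this for $k>n/(2K)$ and (M) for smaller $k$, we get $\|L_{2\lambda}\|_2=O(1)$ for small $\lambda$. This rules out strong detection at $2\lambda$. With $M=L_{\lambda,\le D}$, it also gives $\|L_\lambda-M\|_2=O(2^{-D})$.

The identity $y_+^3=6\int_0^\infty\tau(y-\tau)_+\,d\tau$ and Lemma~\ref{lem:third} give $\int_0^\infty\tau\,\mathrm{gap}(\tau)\,d\tau\ge c/n$. By Lemma~\ref{lem:roc}, the part of this integral outside some fixed interval $[\tau_0,1/\tau_0]$ is at most $c/(2n)$. So some $\tau_n$ in this interval has $\mathrm{gap}(\tau_n)\ge c'/n$. Let $A=\one\{M\ge\tau_n\}$ and let $\alpha_n$ be its size. By \eqref{eq:dual},
\[
\PP_\lambda(A=1)+O(2^{-D})=\EE_\QQ[MA]=\tau_n\alpha_n+\EE_\QQ(M-\tau_n)_+\ge\phi_\lambda(\alpha_n)+c'/n .
\]
Finally, $\alpha_n\le\frac2{\tau_0}\int_{\tau_0/2}^{\tau_0}\QQ(M>\tau)\,d\tau$. By Lemma~\ref{lem:roc} this converges to the same expression for $\Lambda$, which is less than $1$.
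\end{proof}

\appendix

\section{Moments of the LDLR for Spiked Wigner}\label{app:mom}

Lemma~\ref{lem:M} follows from a bound on the overlaps that is uniform in the number of replicas.

\begin{lemma}\label{lem:overlap}
Let $\pi$ be subgaussian and $\theta>1$. There are $c,C>0$ such that for all $q\ge2$ and integers $0\le r\le cn$,
\[
\EE\,(|g|^2/2)^r/r!\le e^{Cq^2}\theta^r .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
Take $\theta=1/(1-\zeta)$ and $q$ even. A $k$-regular multigraph on $[q]$ has $r=qk/2$ edges. If $r\le cn$, then \eqref{eq:wick} gives
\[
\|L_{\lambda,k}\|_q^q\le\EE\,(\lambda^2|g|^2/2)^r/r!\le e^{Cq^2}(1-\zeta)^{qk/2}.
\]
For real $q\ge2$, round up to an even integer and take $K$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Assume $r\ge1$ and fix a small $\gamma>0$. Put $\varrho=\sqrt{2r/e}$, so that $\varrho^{2r}\le2^rr!$.

\emph{Step 1: unnormalized overlaps.} Let $U_{ab}=\langle x^a,x^b\rangle/\sqrt n$. For a unit vector $B=(B_{ab})_{a<b}$ we have $\langle B,U\rangle=n^{-1/2}\sum_i\xi_i$, where $\xi_i=\sum_{a<b}B_{ab}x_i^ax_i^b$. The $\xi_i$ are i.i.d.\ with mean $0$ and variance $1$. By the Hanson--Wright inequality \cite[Chapter 6]{Ver}, they are subexponential uniformly in $q$ and $B$. Hence $\EE e^{s\langle B,U\rangle}\le e^{(1+\gamma)s^2/2}$ for $|s|\le c\sqrt n$. Using $y^{2r}\le(2r/(es))^{2r}(e^{sy}+e^{-sy})$ with $s^2=2r/(1+\gamma)$, we get
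\[
\EE\langle B,U\rangle^{2r}\le2(1+\gamma)^r\varrho^{2r}.
\]
Summing over a $\gamma$-net of the unit sphere of size at most $(3/\gamma)^{q^2}$ gives
\[
(\EE|U|^{2r})^{1/2r}\le e^{Cq^2/r}\,\frac{\sqrt{1+\gamma}}{1-\gamma}\,\varrho .
\]

\emph{Step 2: normalization.} Let $m$ be the number of replicas with $\|x^a\|^2<(1-\gamma)n$. Let $\Sigma$ be the Gram matrix of $v^1,\dots,v^q$ and $S=\sum_{a<b}\Sigma_{ab}^2=|g|^2/n$. Since $\Sigma^2\preceq\|\Sigma\|_{\rm op}\Sigma$, each $a$ satisfies
\[
\sum_{b\ne a}\Sigma_{ab}^2\le\|\Sigma\|_{\rm op}-1\le\sqrt{2S}.
\]
Therefore $S\le|U|^2/(n(1-\gamma)^2)+m\sqrt{2S}$, which implies $|g|\le|U|/(1-\gamma)+\sqrt{2n}\,m$.

Each replica is counted in $m$ with probability at most $e^{-c_1n}$, independently. If $2r\le c_1n$, then
\[
\EE m^{2r}\le\sum_{j\ge1}\binom qje^{-c_1nj}j^{2r}\le2^qe^{-c_1n}.
\]
Moreover $\sqrt{2n}\,e^{-c_1n/(2r)}\le\gamma\varrho$ when $r/n$ is small. By Minkowski's inequality,
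\[
(\EE|g|^{2r})^{1/2r}\le e^{Cq^2/r}\Big(\frac{\sqrt{1+\gamma}}{(1-\gamma)^2}+\gamma\Big)\varrho .
\]
Choose $\gamma$ so that the bracket is at most $\sqrt\theta$.
\end{proof}

\section{Typical Signals for Spiked Wigner}\label{app:typ}

Choose a smooth $1$-Lipschitz $\chi$ with $\chi(s)\ge\max(s,n/4)$, and with $\chi(s)=s$ for $s\ge n/2$. Put $\tilde X(x)=\sqrt{n/2}\,xx^\top/\chi(\|x\|^2)$. This map is smooth and bounded, and $\tilde X=X$ except with probability $e^{-cn}$. We first bound the combined effect of single-coordinate changes.

\begin{lemma}\label{lem:bessel}
Let $x\in\RR^n$, $0<|t_i|\le R$, and $\Delta_i=\lambda(\tilde X(x+t_ie_i)-\tilde X(x))$. Then $\sum_i\langle\Delta_i,U\rangle^2/t_i^2\le C\|U\|^2$ for every symmetric matrix $U$. In particular $\|\Delta_i\|\le C$.
\end{lemma}

\begin{proof}
Let $\nu=\chi(\|x\|^2)$ and $\nu_i=\chi(\|x+t_ie_i\|^2)$. Then $|\nu_i-\nu|\le|t_i|(2|x_i|+R)\le\nu/2$, and
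\[
\frac{\Delta_i}{t_i}=\lambda\sqrt{\frac n2}\left(\frac{e_ix^\top+xe_i^\top+t_ie_ie_i^\top}{\nu_i}+\frac{\nu-\nu_i}{t_i\nu\nu_i}\,xx^\top\right).
\]
For a unit vector $a\in\RR^n$, Cauchy--Schwarz and $\nu\ge\max(\|x\|^2,n/4)$ give
\[
\Big\|\sum_ia_i\Delta_i/t_i\Big\|\le\frac{2\sqrt n}\nu\big(2\|x\|+R+2\|x\|+R\sqrt n\big)\le C.
\]
The lemma is the dual of this bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
Let $h(x)=\EE_Zf(\lambda\tilde X(x)+Z)$ and $H=-\log h$. Then $H$ is nonnegative, bounded and smooth.

\emph{Step 1: $H$ controls its own increments.} Fix $x$, and let $\QQ'$ have density $f(\lambda\tilde X(x)+\cdot)/h(x)$ with respect to $\QQ$. Its KL divergence from $\QQ$ is at most $H(x)$. Talagrand's transportation inequality \cite{Tal} gives a coupling with $Z\sim\QQ$, $Z+U\sim\QQ'$ and $\EE\|U\|^2\le2H(x)$. Take $t_i,\Delta_i$ as in Lemma~\ref{lem:bessel}. The variable $\mathcal E_i=\exp(\langle\Delta_i,Z\rangle-\|\Delta_i\|^2/2)$ has mean $1$ and second moment at most $C$. By a Gaussian shift and Jensen's inequality,
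\[
\frac{h(x+t_ie_i)}{h(x)}=\EE\big[\mathcal E_ie^{\langle\Delta_i,U\rangle}\big]\ge\exp\EE\big[\mathcal E_i\langle\Delta_i,U\rangle\big]\ge\exp\Big(-C\sqrt{\EE\langle\Delta_i,U\rangle^2}\Big).
\]
So, for every choice of the $t_i$, Lemma~\ref{lem:bessel} gives
\[
\sum_i\big(H(x+t_ie_i)-H(x)\big)_+^2/t_i^2\le CH(x).
\]

\emph{Step 2: the entropy method.} We follow the standard argument for self-bounding functions \cite[Chapter 6]{BLM}. Tensorization of entropy, Definition~\ref{def:adm} and Step 1 give $\Ent(e^{-\theta H})\le C\theta^2\EE[He^{-\theta H}]$ for $\theta>0$. In terms of $\varphi(\theta)=-\log\EE e^{-\theta H}$, this reads $\varphi-\theta\varphi'\le C\theta^2\varphi'$. Thus $(C+1/\theta)\varphi(\theta)$ is nondecreasing. Comparing $\theta\to0$ with $\theta=1$,
\[
\EE H\le(C+1)\log(1/\EE h).
\]
For $K$ large, $\EE h\ge\beta-e^{-cn}\ge\beta^2$. If also $K\ge8(C+1)$, Markov's inequality gives $h(x)\ge\beta^K$ with probability at least $3/4$. Discarding the event $\tilde X\ne X$ leaves probability at least $2/3$.
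\end{proof}

\section{Log-Normal Approximation of the LDLR}\label{app:roc}

\subsection{Expansion for four replicas}

In this appendix $q=4$, so $g\in\RR^6$. Let $G\sim\mathcal N(0,I_6)$, and write $\EE'[\,\cdot\,]=\EE[\,\cdot\,;|g|\le n^{1/4}]$. Lemma~\ref{lem:overlap} has three consequences. First, all moments of $|g|$ are bounded, so $\EE$ and $\EE'$ differ by $O(n^{-2})$ on any fixed polynomial. Second, on $\{|g|\le n^{1/4}\}$ the terms of order $r\ge cn$ in the series for $e^{|g|^2/2}$ total at most $e^{-n}$, and so
\begin{equation}\label{eq:expmom}
\EE'e^{b|g|^2/2}=O(1)\qquad\text{for each }b<1 .
\end{equation}
Third, using $\one\{|g|>n^{1/4}\}\le|g|^8/n^2$, we have uniformly in $s\le1-\zeta$,
\begin{equation}\label{eq:trunc}
\sum_{r\le2D}\EE\Big[(1+|g|^4)\frac{(s|g|^2/2)^r}{r!}\big(\one\{r\ge D\}+\one\{|g|>n^{1/4}\}\big)\Big]=O(n^{-2}).
\end{equation}
We also need an Edgeworth expansion for smooth test functions, in the style of \cite{BR,GH}, that allows for rapid growth.

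\begin{lemma}\label{lem:edge}
There is a polynomial $p$ on $\RR^6$ of degree at most $6$, depending only on $\pi$, with the following property. Let $b<1$, and let $H$ be smooth with $H(-y)=H(y)$ and $|\partial^\gamma H(y)|\le C_\gamma e^{b|y|^2/2}$ for every multi-index $\gamma$. Then
\[
\EE'H(g)=\EE H(G)+\frac1n\EE[p(G)H(G)]+O(n^{-2}),
\]
where the implied constant depends only on $\pi$, $b$ and the $C_\gamma$.
\end{lemma}

\begin{proof}
Let $U_{ab}=\langle x^a,x^b\rangle/\sqrt n$ and $V_a=(\|x^a\|^2-n)/\sqrt n$. Then $(U,V)\in\RR^{10}$ is a normalized sum of i.i.d.\ centered subexponential vectors. Its Gaussian limit is $(G,G')$, where $G'$ is independent of $G$ and possibly degenerate. Also
\[
g_{ab}=U_{ab}(1+V_a/\sqrt n)^{-1/2}(1+V_b/\sqrt n)^{-1/2}.
\]
Fix $b'\in(b,1)$ and a large integer $\ell$. Let $F(U,V)$ be $H(g)$ times a smooth cutoff, with bounded derivatives, that passes from $1$ at radius $\sqrt{\ell\log n}$ to $0$ at radius $\sqrt{\ell\log n}+1$. By H\"older's inequality, \eqref{eq:expmom} and Bernstein's inequality, $\EE'H(g)=\EE F(U,V)+O(n^{-2})$ for $\ell$ large. Each derivative of $F$ is $O(e^{b'|U|^2/2})$, so its Lebesgue $L^1$ norm is $O(n^\ell)$.

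Let $P_j$ be the Edgeworth polynomials \cite{BR}. Thus $P_0=1$, and the monomials of $P_j$ have degree at most $3j$ and of the same parity as $j$. For every fixed $J$ and all $\xi$,
\[
\Big|\EE e^{i\langle\xi,(U,V)\rangle}-\EE e^{i\langle\xi,(G,G')\rangle}\sum_{j<J}n^{-j/2}P_j(i\xi)\Big|\le C_Jn^{-J/2}(1+|\xi|)^{3J}.
\]
For $|\xi|\le cn^{1/6}$ this is Taylor's theorem, and for larger $\xi$ the right side dominates each term on the left. Fourier inversion with $J=2\ell+4$ now gives
\[
\EE F(U,V)=\sum_{j<J}n^{-j/2}\,\EE[P_j(\partial)F(G,G')]+O(n^{-2}).
\]
Each expectation on the right is $O(1)$, so only $j\le3$ matter.

Next, Taylor expansion in $V/\sqrt n$ gives $H(g)=\sum_{k\le3}n^{-k/2}\mathcal D_kH(U)$ plus a remainder. Here $\mathcal D_k$ is a polynomial of degree at most $k$ in the operators $U_{ab}\partial_{ab}$, with coefficients homogeneous of degree $k$ in $V$. On the support of the cutoff, each derivative of the remainder is $O(n^{-2}(1+|V|)^4e^{b'|U|^2/2})$. After this substitution, H\"older's inequality lets us remove the cutoff at cost $O(n^{-2})$.

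The coefficient of $n^{-l/2}$, for $l\le3$, is therefore $\sum_{j+k=l}\EE[P_j(\partial)\mathcal D_kH]$. Average over $G'$, which kills odd monomials in $V$, and integrate by parts in $G$. The result is $\EE[p_l(G)H(G)]$ for a polynomial $p_l$ of degree at most $3l$ with the parity of $l$, and $p_0=1$. Since $H$ is even, the terms $l=1,3$ vanish. Take $p=p_2$.
\end{proof}

The rate $1/n$ comes from the following cancellation.

\begin{lemma}\label{lem:cancel}
Let $H_s(g)=\big(g_{12}^2-\frac1{1-s}\big)\big(g_{34}^2-\frac1{1-s}\big)e^{s|g|^2/2}$. Then $\EE'H_s(g)=O(n^{-2})$, uniformly for $0\le s\le1-\zeta$.
\end{lemma}

\begin{proof}
The function $H_s$ is a product of even functions of single coordinates, and the factors for $12$ and $34$ have Gaussian mean zero. So $H_s$ is orthogonal to a Hermite polynomial $\mathrm{He}_\gamma$ on $\RR^6$ unless all entries of $\gamma$ are even and $\gamma_{12},\gamma_{34}\ge2$. In particular $\EE H_s(G)=0$. By Lemma~\ref{lem:edge}, it suffices to show that $\EE[p(G)\mathrm{He}_\gamma(G)]=0$ for each such $\gamma$ with $|\gamma|\le6$. By the same lemma, this quantity equals $\lim n\,\EE\,\mathrm{He}_\gamma(g)$.

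If $\gamma$ is supported on $\{12,34\}$, then by independence $\EE\,\mathrm{He}_\gamma(g)$ is a product of two factors. Each is $O(1/n)$ by Lemma~\ref{lem:edge}.

Otherwise, up to relabeling, $\mathrm{He}_\gamma(g)=(g_{12}^2-1)(g_{23}^2-1)(g_{34}^2-1)$. The moments of $\langle v,\one\rangle$ are bounded, since $\|x\|^2\ge n/2$ except with probability $e^{-cn}$. By exchangeability, $\EE vv^\top=I/n+c_n(\one\one^\top-I)$, where $n(n-1)c_n=\EE\langle v,\one\rangle^2-1=O(1)$. Hence
\[
\EE[g_{12}^2-1\mid v^2]=nc_n(\langle v^2,\one\rangle^2-1)
\]
is $O(1/n)$ in $L^3$, and likewise for $g_{34}$ given $v^3$. Conditioning on $v^2,v^3$ and applying H\"older's inequality gives $\EE\,\mathrm{He}_\gamma(g)=O(n^{-2})$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:roc}}

\emph{Step 1: a martingale.} Let $t=\lambda^2$, and let $B_s$ be a standard Brownian motion in $\RR^N$. Define
\[
M_s=\sum_{k\le D}s^{k/2}\EE_Xh_k(X;B_s/\sqrt s),\qquad J_s=\sum_{k<D}s^{k/2}\EE_X\big[Xh_k(X;B_s/\sqrt s)\big].
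\]
Here $s^{k/2}h_k(X;B_s/\sqrt s)$ is the coefficient of $z^k$ in the martingale $\exp(z\langle X,B_s\rangle-z^2s\|X\|^2/2)$. Therefore $M_0=1$ and $dM_s=\langle J_s,dB_s\rangle$. Moreover $M_t$ has the law of $L_{\lambda,\le D}$ under $\QQ$.

\emph{Step 2: its quadratic variation.} Put $E_s=\|J_s\|^2-M_s^2/(2(1-s))$. Expand $\EE E_s^2$ by \eqref{eq:wick}, using replicas $1,2$ for one factor and $3,4$ for the other. A multigraph with fewer than $D$ edges meets all the degree constraints, so it appears with weight $\frac14(g_{12}^2-\frac1{1-s})(g_{34}^2-\frac1{1-s})$. One with more than $2D$ edges does not appear. The rest have weight $O(1+|g|^4)$. By \eqref{eq:trunc} and Lemma~\ref{lem:cancel},
\[
\EE E_s^2=\tfrac14\EE'H_s(g)+O(n^{-2})=O(n^{-2}).
\]

\emph{Step 3: comparison with geometric Brownian motion.} For $s<t$ let $a^2=\int_s^t\frac{dr}{2(1-r)}\ge(t-s)/2$. With $G_0\sim\mathcal N(0,1)$, define
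\[
\Psi(s,y)=\EE\big(ye^{aG_0-a^2/2}-\tau\big)_+ .
\]
This function is smooth and $1$-Lipschitz in $y$, it vanishes for $y\le0$, and it solves $\partial_s\Psi+\frac{y^2}{4(1-s)}\partial_y^2\Psi=0$. For $y>0$, since $a\le C$,
\[
0\le\partial_y^2\Psi=\frac1{ya\sqrt{2\pi}}\exp\Big(-\frac12\Big(\frac{\log(y/\tau)}a+\frac a2\Big)^2\Big)\le\frac{C\min\{1,y^2/\tau^2\}}{\tau\sqrt{t-s}} .
\]
Apply It\^o's formula to $\Psi(s,M_s)$ and let $s\uparrow t$. Since $\Psi(0,1)=\EE(\Lambda-\tau)_+$,
\[
\mathrm{gap}(\tau)=\frac12\int_0^t\EE\big[\partial_y^2\Psi(s,M_s)\,E_s\big]\,ds .
\]
By (M), $\EE M_s^4\le C$. Cauchy--Schwarz and Step 2 now give the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:third}}

Let $t=\lambda^2$ and $S(g)=g_{12}^2+g_{13}^2+g_{23}^2$. By \eqref{eq:wick}, \eqref{eq:trunc} and Lemma~\ref{lem:edge},
\[
\EE_\QQ[L_{\lambda,\le D}^3]=\EE'e^{tS(g)/2}+O(n^{-2})=(1-t)^{-3/2}+\omega(t)/n+O(n^{-2}),
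\]
where $\omega(t)=\EE[p(G)e^{tS(G)/2}]$ is analytic near $0$. The first term equals $\EE\Lambda^3$. The Taylor coefficients of $\omega$ are determined by $\EE[p(G)S(G)^j]=\lim n(\EE S(g)^j-\EE S(G)^j)$.

We may ignore the exponentially rare event $x=0$. By sign symmetry $\EE vv^\top=I/n$, so $\EE S(g)=3$ and $\EE S(g)^2=3\EE g_{12}^4+6$. Let $a_n=\EE v_1^4=(m_4+o(1))/n^2$. Since $\|v\|=1$, we have $\EE v_1^2v_2^2=(1-na_n)/(n(n-1))$, and so
\[
\EE g_{12}^4=n^3a_n^2+\frac{3n}{n-1}(1-na_n)^2=3+\frac{m_4^2-6m_4+3+o(1)}n .
\]
Hence $\omega(t)=\frac38(m_4^2-6m_4+3)t^2+O(t^3)$. This is positive for small $t>0$ when $m_4>3+\sqrt6$.\qed

\section{Mean and Variance of the Log-Likelihood Ratio}\label{app:kl}

We prove Lemma~\ref{lem:kl}. Put $t=\lambda^2$.

\paragraph{The variance.} The function $\log L_\lambda$ is convex and $\sqrt n$-Lipschitz. Given $x$, its variance is at most $n$ by the Gaussian Poincar\'e inequality. Let $F(x)=\EE_Z\log L_\lambda(\lambda\tilde X(x)+Z)$. By convexity there is $U=U(x)$ with $\|U\|\le\sqrt n$ and $F(x)-F(x+t_ie_i)\le\langle\Delta_i,U\rangle$ for all $i$. The Efron--Stein inequality and Lemma~\ref{lem:bessel} give $\Var F\le Cn$. Replacing $\tilde X$ by $X$ changes $F$ by $O(n)$ on an event of probability $e^{-cn}$.

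\paragraph{Removing the normalization.} Let $L^\circ$ and $\KL^\circ$ refer to the model with signal $X_x^\circ=xx^\top/\sqrt{2n}=(\|x\|^2/n)X$. The norm $\|x\|$ takes $n^{O(1)}$ values, so conditioning on it changes either divergence by $O(\log n)$. Given $\|x\|$, the two models differ only in their SNR. By the I-MMSE formula \cite{GWSV}, the conditional divergence is $(n/4)$-Lipschitz in the squared SNR. Therefore
\[
|\KL(\lambda)-\KL^\circ|\le O(\log n)+n\,\EE\big|\|x\|^4/n^2-1\big|=O(\sqrt n).
\]

\paragraph{A Gaussian comparison.} For a centered Gaussian vector $(\xi_\sigma)$ on a finite set and weights $w_\sigma>0$, let $\mathcal Z(\xi)=\sum_\sigma w_\sigma\exp(\xi_\sigma-\EE\xi_\sigma^2/2)$. Kahane's inequality \cite{Kah} says that if the covariance of $\xi$ is entrywise at least that of $\xi'$, then $\EE F(\mathcal Z(\xi))\ge\EE F(\mathcal Z(\xi'))$ for convex $F$ of at most polynomial growth at $0$ and $\infty$. For $\sigma\in\operatorname{supp}(\pi)^n$ and any numbers $r_\sigma\ge0$, take
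\[
\xi_\sigma=\lambda\langle X_\sigma^\circ,Z\rangle+\sqrt{n/(2t)}\,r_\sigma G_0,\qquad\xi'_\sigma=\sqrt{r_\sigma}\sum_{i=1}^n\sigma_iG_i,
\]
with $Z,G_0,\dots,G_n$ independent and standard Gaussian. The covariance condition is the AM--GM inequality
\[
\frac t{2n}\langle\sigma,\sigma'\rangle^2+\frac n{2t}r_\sigma r_{\sigma'}\ge\sqrt{r_\sigma r_{\sigma'}}\,\langle\sigma,\sigma'\rangle .
\]

\paragraph{The lower bound.} Take $r_\sigma\equiv r$, $w=\pi^{\otimes n}$ and $F(z)=z\log z$. The comparison reads $\KL^\circ+nr^2/(4t)\ge n\psi(r)$.

\paragraph{The upper bound.} Fix the planted vector $x$. Take $r_\sigma=t|\langle\sigma,x\rangle|/n\le C$ and $w_\sigma=\pi^{\otimes n}(\sigma)e^{3nr_\sigma^2/(4t)}$. Since $t\langle X_\sigma^\circ,X_x^\circ\rangle=nr_\sigma^2/(2t)$,
\[
\big|\log\mathcal Z(\xi)-\log L^\circ(\lambda X_x^\circ+Z)\big|\le C\sqrt n\,|G_0|.
\]
The comparison with $F=-\log$ thus gives $\KL^\circ\le\EE\log\mathcal Z(\xi')+O(\sqrt n)$. Now write $3nr_\sigma^2/(4t)=r_\sigma|\langle\sigma,x\rangle|-nr_\sigma^2/(4t)$. Group the $\sigma$ by the $n^{O(1)}$ values of $\langle\sigma,x\rangle$, and extend each group's sum to all $\sigma$. This gives
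\[
\log\mathcal Z(\xi')\le O(\log n)+\max_{\pm}\sup_{r\le C}\Big(\sum_i\ell_r(G_i\pm\sqrt r\,x_i)-\frac{nr^2}{4t}\Big),\qquad\ell_r(y)=\log\int e^{\sqrt r\,sy-rs^2/2}\,d\pi(s).
\]
With the plus sign, each summand has mean $\psi(r)$. With the minus sign, Gibbs' inequality bounds the mean by the divergence of the law of $G_1-\sqrt r\,x_1$ from $\mathcal N(0,1)$, which is $\psi(r)$ by reflection. Each centered sum vanishes at $r=0$, and its derivative in $\sqrt r$ is a centered i.i.d.\ sum of variance $O(n)$. So its supremum over $r\le C$ has mean $O(\sqrt n)$. Hence $\KL^\circ\le n\sup_r(\psi(r)-r^2/(4t))+O(\sqrt n)$.\qed

\end{document}
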